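\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Ergodicity of step function skew products\\ over every ergodic transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over any ergodic measure-preserving transformation of the unit interval, and in particular over any uniquely ergodic interval exchange transformation, almost every mean-zero step function with at least two discontinuities defines an ergodic skew product.
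\end{abstract}

\section{Introduction}

Let $(X,\mathscr{B},\mu)$ be a standard probability space with an ergodic measure-preserving transformation $T$. Each measurable $f : X \to \R$ determines a \define{skew product} $T_f(x,s) = (Tx,s+f(x))$ on $X \times \R$, which preserves the product of $\mu$ with Lebesgue measure. When $f$ is integrable with mean zero, $T_f$ is conservative by theorems of Atkinson~\cite{Atk} and Schmidt~\cite[Theorem~5.5]{Sch}. Ergodicity is more delicate, and proofs of it for step functions usually rest on detailed knowledge of $T$.

Over circle rotations one has the Denjoy--Koksma inequality; see Oren~\cite{Ore} and Conze and Pi\k{e}kniewska~\cite{CP}. Chevallier and Conze~\cite{CC} treat certain badly approximable rotations of the two-torus. Over interval exchange transformations, Conze and Fr\k{a}czek~\cite{CF} gave ergodic examples of periodic type, while Fr\k{a}czek and Ulcigrai~\cite{FU} found families that are typically not ergodic. Chaika and Robertson~\cite{CR} proved that almost every mean-zero step function gives an ergodic skew product when $T$ is a linearly recurrent interval exchange. Argentieri, Berk and Trujillo~\cite{ABT} extended this to almost every interval exchange. Both proofs use a power saving in the ergodic theorem and control on the spacing of orbits. Both also need at least two discontinuities, so that the jumps generate a dense subgroup of $\R$.

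Chaika and Robertson asked whether linear recurrence can be weakened to unique ergodicity, or even to minimality. (They pose the question for the intermediate statement from which they deduce ergodicity. We are concerned with the conclusion.) In this paper we show that nothing beyond ergodicity is needed, and that $T$ need not be an interval exchange.

\begin{theorem}
\label{thm:main}
Let $T$ be any ergodic Lebesgue measure-preserving transformation of $[0,1)$ and let $d \ge 2$. For almost every mean-zero step function $f$ with $d$ discontinuities, $T_f$ is ergodic.
\end{theorem}

To explain ``almost every'', note that such a function is uniquely of the form
\[
f = \sum_{j=1}^d y_j \big( 1_{[0,p_j)} - p_j \big)
\]
with $0 < p_1 < \cdots < p_d < 1$ and all $y_j \ne 0$. We use Lebesgue measure in the coordinates $(p,y)$, which gives the same null sets as in \cite{CR} and \cite{ABT}.

Our proof does not use the geometry of the interval, and it varies only two of the discontinuities. Theorem~\ref{thm:main} is a consequence of the following statement.

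\begin{theorem}
\label{thm:general}
Let $T$ be an ergodic measure-preserving transformation of a standard probability space $(X,\mathscr{B},\mu)$. Let $\xi_1,\xi_2 : X \to [0,1)$ be uniformly distributed, and let $g : X \to \R$ be bounded and measurable with mean zero. For almost every $(p,y) \in [0,1)^2 \times \R^2$ the function
\begin{equation}
\label{eqn:family}
f_{p,y}(x) = g(x) + \sum_{j=1}^2 y_j \big( 1_{[0,p_j)}(\xi_j(x)) - p_j \big)
\end{equation}
defines an ergodic skew product.
\end{theorem}

Nothing is assumed about the joint distribution of $\xi_1$ and $\xi_2$, which may be equal. For example, over every ergodic translation of a torus of any dimension, a combination of the centered indicators of two balls with prescribed centers gives an ergodic skew product for almost every choice of radii in $(0,\frac12)$ and of coefficients.

As for minimality, a minimal interval exchange need not be ergodic for Lebesgue measure~\cite{Kea}, and then no skew product over it is ergodic. However, Theorem~\ref{thm:general} applies to each of its ergodic measures $\mu$ with $\xi_j(x) = \mu[0,x)$. So the conclusion of Theorem~\ref{thm:main} holds for $\mu$, provided the mean and the locations of the discontinuities are taken with respect to $\mu$.

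Section~\ref{sec:outline} reduces the theorems to two results, which are proved in the sections after it. Our method leaves the following cases open.

\begin{question}
Does Theorem~\ref{thm:main} hold for $d = 1$, at least for interval exchange transformations?
\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{thm:main} for $\Z$-valued step functions, whose jumps cannot be varied continuously?
\end{question}

\section{Proving ergodicity}
\label{sec:outline}

Fix $T,\xi_1,\xi_2,g$ as in Theorem~\ref{thm:general}. Passing to the natural extension, we may assume that $T$ is invertible. It suffices to consider $y$ in a fixed dyadic square $Y \subset \R^2$ whose closure misses the axes. Put
\[
\Omega = [0,1)^2 \times Y \times X
\]
and write $\P$ and $\E$ for its product probability measure and expectation. We let $T$ act on $\omega = (p,y,x)$ through the last coordinate. Throughout, $C$ denotes a constant that depends only on $g$ and $Y$ and may change from line to line.

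For $n \in \Z$ define $S_n(\omega)$ by $T_{f_{p,y}}^n(x,0) = (T^n x,S_n(\omega))$. For an interval $I$ let $N_j(n,I)$ be the number of $i$ with $\xi_j(T^i x) \in I$, where $0 \le i < n$ if $n \ge 0$ and $n \le i < 0$ if $n < 0$. Put
\[
\Delta_j(n,q) = N_j(n,[0,q)) - |n|q .
\]
Then
\begin{equation}
\label{eqn:sum}
S_n(\omega) = \operatorname{sgn}(n) \big( y_1 \Delta_1(n,p_1) + y_2 \Delta_2(n,p_2) \big) + (\text{a term depending only on $n$ and $x$})
\end{equation}
and
\begin{equation}
\label{eqn:osc}
|\Delta_j(n,q) - \Delta_j(n,q')| \le N_j(n,I) + |n|\,|I| \qquad \text{for } q,q' \in I .
\end{equation}

Write $I_k(q)$ for the half-open dyadic interval of length $2^{-k}$ containing $q$. The \define{scale} of an integer $n \ne 0$ is the $k \ge 0$ with $2^{k-1} < |n| \le 2^k$. Call $n \ne 0$ a \define{return} of $\omega$ if $|S_n(\omega)| \le 1$. Given $M,\Lambda \ge 1$, a return $n$ of scale $k$ is \define{$(M,\Lambda)$-stiff} if the following hold for both $j = 1$ and $j = 2$.
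\begin{enumerate}[label=\textbf{S\arabic*}.,ref=\textbf{S\arabic*}]
\item\label{s1} $|\Delta_j(n,p_j)| \le M$.
\item\label{s2} $N_j(n,I_k(p_j)) \ge \Lambda$.
\end{enumerate}
Say that a set $G \subset \Omega$ is \define{$(M,\Lambda)$-stiff} if there is $n_0 \in \mathbb{N}$ such that every return $n$ of every $\omega \in G$ with $|n| \ge n_0$ and $T^n\omega \in G$ is $(M,\Lambda)$-stiff.

If a return is not stiff, then a small change in one parameter spreads the value of $S_n$ over a bounded set of definite length. This is what lies behind the first of our two main steps.

\begin{theorem}
\label{thm:stiff}
Suppose that $T_{f_{p,y}}$ fails to be ergodic for a non-null set of $(p,y) \in [0,1)^2 \times Y$. Then there are $\gamma > 0$ and $M \ge 1$ such that for every $\Lambda \ge 1$ there is an $(M,\Lambda)$-stiff set of measure at least $\gamma$.
\end{theorem}

\begin{theorem}
\label{thm:noStiff}
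For all $\gamma > 0$ and $M \ge 1$ there is $\Lambda \ge 1$ such that no set of measure at least $\gamma$ is $(M,\Lambda)$-stiff.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general} assuming Theorems~\ref{thm:stiff} and \ref{thm:noStiff}]
Theorem~\ref{thm:general} is immediate. For Theorem~\ref{thm:main} take $\xi_1(x) = \xi_2(x) = x$, absorb the terms with $j \ge 3$ into $g$, and apply Fubini's theorem. The set of parameters giving an ergodic skew product is measurable, as noted at the start of Section~\ref{sec:stiff}.
\end{proof}

Theorem~\ref{thm:stiff} is proved in Section~\ref{sec:stiff}. The idea of perturbing the step function and appealing to density points in parameter space is due to Chaika and Robertson~\cite{CR}, and our way of using it is close to that of \cite{ABT}.

The main work is in Theorem~\ref{thm:noStiff}. At any one scale \ref{s2} has probability at most $2/\Lambda$. But the scales at which returns occur depend on $p$, and with no rate in the ergodic theorem they may be so sparse that \ref{s2} holds at all of them. We therefore do not count scales. Instead we weight each scale by the growth, at that scale, of a very coarse local time, which hardly depends on the fine digits of $p$. The steps are as follows.
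\begin{enumerate}
\item (Section~\ref{sec:crowded}) Up to the $m$th return, orbits rarely accumulate near $p_1$ or $p_2$ with density above a fixed power of $m$.
\item (Section~\ref{sec:window}) Without such accumulation, stiff returns are rare even inside a small window of parameters. Only here are two discontinuities needed.
\item (Section~\ref{sec:weight}) Consequently, scales with stiff returns carry a small part of the total weight.
\item (Section~\ref{sec:end}) An inequality of Kraft type then limits how many times along an orbit can be pairwise related by stiff returns. The ergodic theorem supplies more than this limit allows.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:stiff}}
\label{sec:stiff}

Put $\rho(x,s) = \frac12 e^{-|s|}$. For $A$ in a countable algebra generating the $\sigma$-algebra of $X \times \R$, and with $f = f_{p,y}$, define
\[
\Phi_A(\omega,s) = \limsup_{N \to \infty} \frac{\sum_{n=0}^{N-1} (\rho 1_A)(T_f^n(x,s))}{\sum_{n=0}^{N-1} \rho(T_f^n(x,s))} .
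\]
This function is jointly measurable. Each $T_f$ is conservative. So by Hopf's ratio ergodic theorem~\cite[Section~2.2]{Aar}, for each $(p,y)$ the function $\Phi_A$ is the conditional expectation of $1_A$ on the $T_f$ invariant sets, with respect to $\rho \, d\mu \, ds$. An invariant function that does not depend on $s$ is constant because $T$ is ergodic. Thus $T_f$ is ergodic if and only if, for every $A$ and almost every $x$, the function $\Phi_A(\omega,\cdot)$ is almost everywhere constant. In particular ergodicity is a measurable condition on the parameters, and the same argument applies to any number of parameters.

Under the hypothesis of the theorem we can therefore fix $A$ such that $\phi(\omega) = \Phi_A(\omega,\cdot)$ is non-constant for all $\omega$ in a set $E$ of positive measure. Put $\gamma = \P(E)/3$. Regard $\phi$ as a bounded measurable map into the separable Banach space $L^1(\R,e^{-|s|}ds)$. The translations $(V^v\psi)(s) = \psi(s+v)$ act strongly continuously on this space, with $\|V^v\| \le e^{|v|}$. Invariance of $\Phi_A$ says that
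\begin{equation}
\label{eqn:equivariant}
\phi(\omega) = V^{S_n(\omega)} \phi(T^n\omega)
\end{equation}
for all $n \in \Z$ and almost all $\omega$.

A \define{$k$-resampling} of $\omega$ is a random point $\omega'$ obtained by choosing one coordinate $z \in \{p_1,p_2,y_1,y_2\}$ and replacing it by a uniformly distributed point of $I_k(z)$. We take $k$ large enough that $\omega' \in \Omega$, and write $\E'$ for the average over $\omega'$.

\begin{claim}
For each $R \ge 1$ there are $k_R \in \mathbb{N}$ and $G_R \subset E$ with $\P(E \setminus G_R) \le \gamma$ and the following property. Let $n$ be a return of $\omega$ with $\omega,T^n\omega \in G_R$, and let $\omega'$ be a $k$-resampling of $\omega$ with $k \ge k_R$. Then
\[
v = S_n(\omega') - S_n(\omega)
\]
does not have a density that is bounded by $R$ and supported in $[-R,R]$.
\end{claim}

\begin{proof}[Proof of claim]
For $\omega \in E$ the translations fixing $\phi(\omega)$ form a proper closed subgroup of $\R$, which is a null set. So there is $\eta > 0$ such that
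\begin{equation}
\label{eqn:moves}
\big| \{ u \in [-R,R] : \|V^u\phi(\omega) - \phi(\omega)\| \le 2\eta \} \big| \le \frac{1}{2R}
\end{equation}
for all $\omega \in E$ outside a set of measure $\gamma/2$. Apply the Lebesgue differentiation theorem in each of the four coordinates, and then Egorov's theorem. This gives $k_R$ such that, outside another set of measure at most $\gamma/2$,
\begin{equation}
\label{eqn:lebesgue}
\E' \|\phi(\omega') - \phi(\omega)\| \le \eta e^{-R-2}
\end{equation}
for every $k$-resampling with $k \ge k_R$. Let $G_R$ be what remains of $E$. By Fubini's theorem we may discard a null set, so that \eqref{eqn:equivariant} holds at every point of $G_R$ and almost surely at each of its resamplings.

Suppose that $v$ has a density as in the statement. By \eqref{eqn:equivariant},
\[
V^v\phi(\omega) - \phi(\omega) = V^{S_n(\omega')} \big( \phi(T^n\omega) - \phi(T^n\omega') \big) + \big( \phi(\omega') - \phi(\omega) \big) .
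\]
Here $|S_n(\omega')| \le R+1$, and $T^n\omega'$ is a $k$-resampling of $T^n\omega$. So \eqref{eqn:lebesgue} gives $\E'\|V^v\phi(\omega) - \phi(\omega)\| < \eta$. But by \eqref{eqn:moves} this norm exceeds $2\eta$ with probability at least $\frac12$, a contradiction.
\end{proof}

Put $M = 2^{k_2}$, and let $n$ be a return of $\omega$ with $\omega,T^n\omega \in G_2$. If \ref{s1} fails for some $j$, choose $k > k_2$ with $2^{k-1} < |\Delta_j(n,p_j)| \le 2^k$ and resample $y_j$ in $I_k(y_j)$. By \eqref{eqn:sum} the variable $v$ is uniform on an interval that contains $0$ and has length between $\frac12$ and $1$. This contradicts the claim with $R = 2$, so \ref{s1} holds.

Now fix $\Lambda \ge 1$ and suppose \ref{s2} fails for some $j$. Resample $p_j$ in $I_k(p_j)$, where $k$ is the scale of $n$. As a function of the new coordinate, $v$ is piecewise affine with at most $\Lambda+1$ pieces, each with slope of modulus $|y_j n| \ge |y_j|2^{k-1}$. Its density is therefore at most $2(\Lambda+1)/|y_j|$, and $|v| \le (\Lambda+1)|y_j|$ by \eqref{eqn:osc}. Choose $R$ exceeding both bounds for all $y \in Y$. The claim rules this situation out when $\omega,T^n\omega \in G_R$ and $|n| \ge 2^{k_R}$. Hence $G_2 \cap G_R$ is $(M,\Lambda)$-stiff, and its measure is at least $\gamma$. \qed

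\section{Proof of Theorem~\ref{thm:noStiff}}
\label{sec:noStiff}

Fix $0 < \gamma \le 1$ and $M \ge 1$, and put
\[
B = 2^{20}, \qquad \Lambda = 10^6 (2M+B)/\gamma .
\]
In this section ``stiff'' means $(M,\Lambda)$-stiff. Let $a$ be a large integer and put
\[
m = 2^a, \qquad t = B^a = m^{20}, \qquad \lambda = m^6, \qquad L = m\lambda t = m^{27}, \qquad K = mL = m^{28} .
\]
For real $r \ge 0$ define the coarse local times
\[
U^\pm(\omega,r) = \sum_{0 \le i \le r} e^{-|S_{\pm i}(\omega)|/L} .
\]
A return $n$ of $\omega$ is \define{early} if both of the following hold.
\begin{enumerate}[label=\textbf{E\arabic*}.,ref=\textbf{E\arabic*}]
\item\label{e1} At most $m$ integers $i$ between $0$ and $n$ inclusive have $|S_i(\omega)| \le 2$.
\item\label{e2} $U^\pm(\omega,|n|) \le K$, where $\pm$ is the sign of $n$.
\end{enumerate}

For $k > 20a$ the \define{$k$-window} of $\omega$ is the square $Q_1 \times Q_2$ with $Q_j = I_{k-20a}(p_j)$. Its side is $t2^{-k}$. For $k \le 20a$ the $k$-window is $[0,1)^2$. Whenever we vary $p$ in a window, $y$ and $x$ stay fixed. Say that $k$ is \define{crowded} for $\omega$ if $k > 20a$ and
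\begin{equation}
\label{eqn:crowded}
N_j(2^{k+1},Q_j) + N_j(-2^{k+1},Q_j) > \lambda t
\end{equation}
for some $j$. This depends on $p$ only through the window. If $k$ is not crowded, then \eqref{eqn:sum} and \eqref{eqn:osc} give
\begin{equation}
\label{eqn:stable}
|S_i(\omega') - S_i(\omega)| \le C\lambda t = CL/m
\end{equation}
for all $|i| \le 2^{k+1}$ and all $\omega'$ in the $k$-window of $\omega$.

Finally, say that $k$ is \define{marked} for $\omega$ if it is not crowded and $\omega$ has an early stiff return of scale $k$. By \ref{e1}, each $\omega$ has at most $2m$ marked scales.

\subsection{Early returns are rarely crowded}
\label{sec:crowded}

For $k \ge 1$ consider the convex hulls of
\[
\{S_i(\omega) : 0 \le i \le 2^{k-1}\} \qquad \text{and} \qquad \{S_i(\omega) : 2^{k-1} \le i \le 2^k\} .
\]
They share a point. Let $\ov_k(\omega)$ be the length of their intersection. For fixed $j$ write
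\[
h_k(I) = \frac{N_j(2^k,I)}{2^k|I|}
\]
for the density in $I$ of an orbit segment of length $2^k$. The following estimate is proved in Appendix~\ref{apdx:overlap}.

\begin{theorem}
\label{thm:overlap}
For $j \in \{1,2\}$, every integer $b \ge 0$ and every $\theta \ge 1$,
\[
\sum_{k > b} 2^{-k}\, \E \Big( \ov_k \cdot 1_{\{h_k(I_{k-b}(p_j)) \ge \theta\}} \Big) \le C\theta^{-1/5} .
\]
\end{theorem}

We use it through a relation between returns and the range of a walk, of the kind familiar from the Kesten--Spitzer--Whitman theorem~\cite[Section~4]{Spi}.

\begin{lemma}
\label{lem:crowded}
The set of $\omega$ having an early return of crowded scale has measure at most $Cm^{-1/5}$.
\end{lemma}

\begin{proof}
Fix $j$. For $k > 20a$ let $E_k$ be the set of $\omega$ that satisfy \eqref{eqn:crowded} and have a positive early return of scale $k$. Put $P = 2^{k+2}$. Given any $\omega$, let
\[
D = \{ i \in \Z : P - 2^{k-1} < i \le P \text{ and } T^i\omega \in E_k \} .
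\]
Let $H_1,H_2$ be the two hulls defining $\ov_{k+3}(\omega)$.

If $i \in D$ and $n$ is a corresponding return of $T^i\omega$, then $P < i+n \le 2P$. The segment from $S_i(\omega) \in H_1$ to $S_{i+n}(\omega) \in H_2$ has length at most $1$ and meets $H_1 \cap H_2$. So the values $S_i(\omega)$ with $i \in D$ can be covered by at most $\ov_{k+3}(\omega)+3$ unit intervals. Each of these intervals accounts for at most $m$ members of $D$, as one sees by applying \ref{e1} at the smallest such member.

Moreover, if $D$ is non-empty then \eqref{eqn:crowded} gives $h_{k+3}(I_{k-20a}(p_j)) \ge \lambda/8$. Since $T$ preserves $\P$,
\[
2^{k-1}\P(E_k) = \E|D| \le m\,\E \Big( \ov_{k+3} \cdot 1_{\{h_{k+3}(I_{k-20a}(p_j)) \ge \lambda/8\}} \Big) + 3m .
\]
Theorem~\ref{thm:overlap} with $b = 20a+3$ now yields
\[
\sum_{k>20a} \P(E_k) \le Cm\lambda^{-1/5} + 6m/t \le Cm^{-1/5} .
\]
Negative returns are treated in the same way, using $P \le i < P+2^{k-1}$ and the largest member in place of the smallest.
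\end{proof}

\subsection{Little of any window is marked}
\label{sec:window}

Put
\[
\delta = \frac{40(2M+B)}{\Lambda} + Cm^{-4} ,
\]
with $C$ as produced by the next proof.

\begin{lemma}
\label{lem:window}
Fix $y$, $x$ and $k$. In each $k$-window, the set of $p$ for which $k$ is marked has relative measure at most $\delta$.
\end{lemma}

\begin{proof}
Suppose first that $k \le 20a$. If $k$ is marked, then $N_1(n,I_k(p_1)) \ge \Lambda$ for $n = 2^k$ or for $n = -2^k$. This confines $p_1$ to a set of measure at most $2/\Lambda$.

So let $k > 20a$, and fix a window $Q_1 \times Q_2$ on which $k$ is not crowded. Let $\mathcal{N}$ be the set of $n$ of scale $k$ that are an early return for at least one $p$ in the window.

\begin{claim}
$|\mathcal{N}| \le CK$.
\end{claim}

\begin{proof}[Proof of claim]
Let $n^*$ be the largest positive member of $\mathcal{N}$, if there is one, and let it be an early return of $\omega^*$. By \eqref{eqn:stable}, every positive $n \in \mathcal{N}$ has $|S_n(\omega^*)| \le CL$. Each such $n$ thus contributes at least $e^{-C}$ to $U^+(\omega^*,n^*)$, which is at most $K$ by \ref{e2}. The negative members are counted likewise.
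\end{proof}

Subdivide each $Q_j$ into $B$ equal parts, $a$ times in succession. This gives a tree of intervals with $t$ leaves, each of length $2^{-k}$. Fix $n \in \mathcal{N}$ and $j$, and consider the nodes that meet
\[
Z_j(n) = \{ q \in Q_j : |\Delta_j(n,q)| \le M \} .
\]
Call such a node $I$ \define{flat} if it has a sibling on its left and a sibling on its right that also meet $Z_j(n)$. In that case there are $q<q'$ in $Z_j(n)$ with $I \subset [q,q')$ and $q'-q \le B|I|$. Hence
\begin{equation}
\label{eqn:flat}
N_j(n,I) \le \Delta_j(n,q') - \Delta_j(n,q) + |n|(q'-q) \le (2M+B)\,2^k|I| .
\end{equation}
Call a leaf meeting $Z_j(n)$ \define{thin} for $n$ if fewer than $a/10$ of the nodes containing it are flat.

There are at most $m^4$ thin leaves. To see this, give the root mass $1$. Let each node pass the fraction $1/(3B)$ of its mass to each flat child, and the fraction $1/3$ to each of its at most two other children meeting $Z_j(n)$. The leaves receive total mass at most $1$, and each thin leaf receives at least $3^{-a}B^{-a/10} = 12^{-a} \ge m^{-4}$.

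Now consider the set of $p$ such that, for some $n \in \mathcal{N}$, both $p_1$ and $p_2$ lie in leaves that are thin for $n$. By the claim its relative measure is at most
\begin{equation}
\label{eqn:thin}
CK \left( \frac{m^4}{t} \right)^2 = Cm^{-4} .
\end{equation}

It remains to deal with leaves that are not thin. For $1 \le l \le a$ let $F_{j,l}$ be the set of $q \in Q_j$ with the following property: for some $n$ of scale $k$, the node $I$ of depth $l$ containing $q$ satisfies $N_j(n,I) \le (2M+B)2^k|I|$, and also $N_j(n,I_k(q)) \ge \Lambda$.

Fix a node $I$ of depth $l$ and a sign for $n$. The counts $N_j(n,\cdot)$ increase with $|n|$, so only the largest $|n|$ satisfying the first inequality matters. For that $n$, at most $(2M+B)2^k|I|/\Lambda$ of the $2^k|I|$ leaves in $I$ satisfy the second. So $F_{j,l}$ has relative measure at most $2(2M+B)/\Lambda$ in $Q_j$. By Markov's inequality, the points lying in at least $a/10$ of the sets $F_{j,1},\dots,F_{j,a}$ have relative measure at most $20(2M+B)/\Lambda$.

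Finally, let $k$ be marked at $p$ by the return $n \in \mathcal{N}$. By \ref{s1} we have $p_j \in Z_j(n)$ for both $j$. If $p$ is not counted in \eqref{eqn:thin}, then some $p_j$ lies in at least $a/10$ flat nodes. By \eqref{eqn:flat} and \ref{s2} it then lies in at least $a/10$ of the sets $F_{j,l}$. Adding the three bounds proves the lemma.
\end{proof}

\subsection{Marked scales carry little weight}
\label{sec:weight}

Define the \define{weight} of a scale $k \ge 0$ to be
\[
w_k(\omega) = \sum_{\pm} \log \frac{\min\{U^\pm(\omega,2^{k+1}),K\}}{\min\{U^\pm(\omega,2^{k-3}),K\}} \ge 0 .
\]
Since $U^\pm \ge 1$, telescoping gives
\begin{equation}
\label{eqn:total}
\sum_{k \ge 0} w_k(\omega) \le 8\log K = 224 \log m .
\end{equation}
Let $W(\omega)$ be the sum of $w_k(\omega)$ over the scales marked for $\omega$.

\begin{lemma}
\label{lem:weight}
If $a$ is large enough then $\P\big(W \ge \frac{1}{20}\log m\big) \le \gamma/4$.
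\end{lemma}

\begin{proof}
Let $\bar w_k(\omega)$ be the average of $w_k$ over the $k$-window of $\omega$. If $k$ is not crowded, then by \eqref{eqn:stable} each of the four local times in $w_k$ varies over the window by a factor of at most $e^{C/m}$. Thus $w_k \le \bar w_k + C/m$ whenever $k$ is marked. There are at most $2m$ marked scales, and $\bar w_k$ is constant on windows. So Lemma~\ref{lem:window} and \eqref{eqn:total} give
\[
\E W \le C + \sum_k \E\big( \bar w_k 1_{\{k \text{ marked}\}} \big) \le C + \delta \sum_k \E w_k \le C + 224\,\delta \log m .
\]
By Markov's inequality the probability in question is at most $4480\,\delta + C/\log m$. As $a \to \infty$ this tends to $4480 \cdot 40 \cdot 10^{-6}\gamma < \gamma/4$.
\end{proof}

\subsection{Some return is not stiff}
\label{sec:end}

The last ingredient, proved in Appendix~\ref{apdx:kraft}, says that a large set of integers must branch at scales of large total weight, whichever measure defines the weights.

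\begin{lemma}
\label{lem:kraft}
Let $\Theta \subset \Z$ be finite and non-empty, and let $\nu$ be a finite measure on $\R$ with an atom at every point of $\Theta$. For $n \in \Theta$ let $\mathcal{K}(n)$ be the set of scales of the differences $n'-n$ with $n' \in \Theta \setminus \{n\}$. Then some $n \in \Theta$ satisfies
\[
\sum_{k \in \mathcal{K}(n)} \log \frac{\nu[n-2^{k+1},n+2^{k+1}]}{\nu[n-2^{k-3},n+2^{k-3}]} \ge \frac{\log|\Theta| - 1}{10} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noStiff}]
Suppose that $G$ is stiff, with threshold $n_0$, and that $\P(G) \ge \gamma$. Let $G'$ be the set of $\omega \in G$ that have no early return of crowded scale and satisfy $W(\omega) < \frac{1}{20}\log m$. By Lemmas~\ref{lem:crowded} and \ref{lem:weight}, $\P(G') \ge \gamma/2$ when $a$ is large. By the ergodic theorem there is $\omega$ whose orbit visits $G'$ with frequency at least $\gamma/2$ and for which $s_i := S_i(\omega)$ is $o(i)$.

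We first produce a large set of times by pigeonholing, much as in the quantitative Atkinson theorem of \cite{CR}. For $z \in \Z$ and $n \ge 0$ put
\[
\sigma_z(n) = \sum_{i=0}^{n-1} \left( \frac{1}{m} 1_{[-3,3]}(s_i - z) + \frac{10}{K} e^{-|s_i-z|/L} \right) .
\]
Since $K = mL$ we have $\sum_z \sigma_z(N) \le 47N/m$. Label each time $0 \le n < N$ by the triple
\[
z = \lfloor s_n \rfloor, \qquad \lfloor \sigma_z(n) \rfloor, \qquad n \bmod n_0 .
\]
Only $o(N)$ values of $z$ occur, so there are at most $n_0(47N/m + o(N))$ labels. Taking $N$ large, we find a set $\Theta$ of times with a common label such that $T^n\omega \in G'$ for all $n \in \Theta$ and
\begin{equation}
\label{eqn:large}
|\Theta| \ge \frac{\gamma m}{100 n_0} .
\end{equation}

Let $z$ be the first entry of this label, and let $J = \Z \cap [\min\Theta,\max\Theta]$. Let $\nu$ be the measure on $J$ with $\nu\{i\} = e^{-|s_i-z|/L}$. As the second entry of the label is constant on $\Theta$, at most $m$ times $i \in J$ have $|s_i-z| \le 3$, and $\nu(J) \le K/10+1$. Also, for $n \in \Theta$ and $i \in J$,
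\begin{equation}
\label{eqn:compare}
e^{-1/L}\,\nu\{i\} \le e^{-|S_{i-n}(T^n\omega)|/L} \le e^{1/L}\,\nu\{i\} .
\end{equation}
It follows that for distinct $n,n' \in \Theta$ the difference $n'-n$ is an early return of $T^n\omega$. It is stiff because $G$ is stiff and $|n'-n| \ge n_0$. Its scale is not crowded because $T^n\omega \in G'$. Hence every $k \in \mathcal{K}(n)$ is marked for $T^n\omega$.

Next we compare $\nu$ with the weights. Fix $n \in \Theta$ and put $K' = U^+(T^n\omega,\max\Theta-n)$, so that $K' \le K$. By \eqref{eqn:compare}, for every $r \ge 0$ the mass $\nu[n,n+r]$ agrees with $\min\{U^+(T^n\omega,r),K'\}$ up to a factor $e^{1/L}$. For $0<u \le u'$ the ratio $\min\{u',K'\}/\min\{u,K'\}$ is non-decreasing in $K'$. Therefore
\[
\frac{\nu[n,n+2^{k+1}]}{\nu[n,n+2^{k-3}]} \le e^{2/L}\, \frac{\min\{U^+(T^n\omega,2^{k+1}),K\}}{\min\{U^+(T^n\omega,2^{k-3}),K\}} ,
\]
and the same holds to the left of $n$ with $U^-$. The two-sided ratio is at most the product of the two one-sided ratios, so
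\[
\log \frac{\nu[n-2^{k+1},n+2^{k+1}]}{\nu[n-2^{k-3},n+2^{k-3}]} \le w_k(T^n\omega) + \frac{4}{L} .
\]
Sum this over the at most $2m$ scales in $\mathcal{K}(n)$, with $n$ given by Lemma~\ref{lem:kraft}. Using \eqref{eqn:large} we get
\[
\frac{1}{10} \left( \log \frac{\gamma m}{100 n_0} - 1 \right) \le W(T^n\omega) + \frac{8m}{L} \le \frac{1}{20}\log m + 1 .
\]
Since $\gamma$ and $n_0$ do not depend on $a$, this is false for large $a$.
\end{proof}

\appendix

\section{Overlaps of ranges}
\label{apdx:overlap}

In this appendix we prove Theorem~\ref{thm:overlap}. The overlaps are the drift of a bounded submartingale, namely the normalized range, and this submartingale changes little when $p_j$ does. The following lemma turns that observation into an estimate.

\begin{lemma}
\label{lem:martingale}
Let $u,u'$ be submartingales and let $Z$ be a supermartingale, all with values in $[0,1]$ and with respect to a filtration $\mathscr{F}_0 \subset \cdots \subset \mathscr{F}_l$. Put $v = u-u'$ and $\epsilon = \| \max_i |v_i| \|_2$. Then
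\[
\left| \E \sum_{i=0}^{l-1} Z_i (v_{i+1} - v_i) \right| \le 9\sqrt{\epsilon} .
\]
\end{lemma}

\begin{proof}
For an adapted process $\zeta$ write $d\zeta_i = \zeta_{i+1}-\zeta_i$ and $D(\zeta) = \sum_i \alpha_i$, where $\alpha_i = |\E(d\zeta_i \mid \mathscr{F}_i)|$. If $\zeta$ is one of $u,u',Z$, then $\E(\sum_{i' \ge i} \alpha_{i'} \mid \mathscr{F}_i) \le 1$. This gives $\E D(\zeta) \le 1$ and the usual energy inequality
\[
\E D(\zeta)^2 \le 2\,\E \sum_i \alpha_i \sum_{i' \ge i} \alpha_{i'} \le 2 .
\]
In particular $\|D(v)\|_2 \le 2\sqrt2$. From $d(\zeta^2) = 2\zeta\,d\zeta + (d\zeta)^2$ and $\epsilon \le 1$ we obtain
\[
\E \sum_i (dZ_i)^2 \le 3, \qquad \E \sum_i (dv_i)^2 \le \epsilon^2 + 2\epsilon\|D(v)\|_2 \le 7\epsilon .
\]
Now sum the identity $Z\,dv = d(Zv) - v\,dZ - dv\,dZ$ and take expectations. By Cauchy--Schwarz the three terms contribute at most $2\epsilon$, $\sqrt2\,\epsilon$ and $\sqrt{21\epsilon}$ in modulus.
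\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Fix $y$ and the coordinate of $p$ other than $q = p_j$. Our bounds will be uniform in these. Put
\[
\ran_k(q,x) = \max_{0 \le i \le 2^k} S_i - \min_{0 \le i \le 2^k} S_i .
\]
Then $0 \le \ran_k \le C2^k$ and
\begin{equation}
\label{eqn:range}
\ov_k(q,x) = \ran_{k-1}(q,x) + \ran_{k-1}(q,T^{2^{k-1}}x) - \ran_k(q,x) .
\end{equation}
Integrating and telescoping shows that, for every $q$,
\begin{equation}
\label{eqn:budget}
\sum_{k \ge 1} 2^{-k} \int \ov_k(q,x) \, d\mu(x) \le C .
\end{equation}

Let $\Psi(h) = \min\{h/\theta,1\}$. Fix $N > b$ and define, for $i \ge 0$,
\[
A_i = \sum_{k=b+1}^N 2^{-k} \iint \ov_k(q,x)\, \Psi\big( h_k(I_{\min\{i,k-b\}}(q)) \big) \, dq \, d\mu(x) .
\]
It suffices to prove that $A_N \le C\theta^{-1/5}$. As $h_k(I) \le 1/|I|$, the bound \eqref{eqn:budget} gives
\begin{equation}
\label{eqn:coarse}
A_i \le C2^i/\theta .
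\end{equation}

\begin{claim}
$A_{i+1} - A_i \le C2^{-i/4}$ for all $i \ge 0$.
\end{claim}

\begin{proof}[Proof of claim]
Only the terms with $b+i < k \le N$ change, so assume $b+i<N$. For a dyadic interval $I$ of length $2^{-i}$, with halves $I^+$ and $I^-$, define functions of $x$ by
\[
c_k^\pm = \frac{2^{-k}}{|I^\pm|} \int_{I^\pm} \ov_k \, dq, \qquad
u_k^\pm = \frac{2^{-k}}{|I^\pm|} \int_{I^\pm} \ran_k \, dq, \qquad
Z_k^\pm = \Psi(h_k(I^\pm)) .
\]
Concavity gives $\Psi(h_k(I)) \ge \frac12(Z_k^+ + Z_k^-)$, and therefore
\begin{equation}
\label{eqn:haar}
A_{i+1} - A_i \le \sum_I \frac{|I|}{4} \sum_{k=b+i+1}^N \int (c_k^+ - c_k^-)(Z_k^+ - Z_k^-) \, d\mu .
\end{equation}

Fix $I$. Choose $x$ according to $\mu$ and, independently, $n$ uniformly from $\{0,\dots,2^N-1\}$. Put $x_k = T^{2^k\lfloor n/2^k \rfloor}x$, and let $\mathscr{F}_k$ be generated by $x$ and $\lfloor n/2^k \rfloor$. These $\sigma$-algebras increase as $k$ decreases from $N$ to $0$, and we run time in that direction. Each $x_k$ has law $\mu$. Given $\mathscr{F}_k$, the point $x_{k-1}$ is equally likely to be $x_k$ or $T^{2^{k-1}}x_k$.

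Evaluate every function with index $k$ at $x_k$. Then $h_k(I)$ and $h_k(I^\pm)$ are martingales, so $Z_k^\pm$ are supermartingales with values in $[0,1]$. By \eqref{eqn:range},
\[
\E( u_{k-1}^\pm \mid \mathscr{F}_k ) = u_k^\pm + c_k^\pm ,
\]
so $u_k^\pm$ are submartingales with values in $[0,C]$. With $v_k = u_k^+ - u_k^-$, the inner sum in \eqref{eqn:haar} equals
\begin{equation}
\label{eqn:integral}
\E \sum_{k=b+i+1}^N (Z_k^+ - Z_k^-)(v_{k-1} - v_k) .
\end{equation}

By \eqref{eqn:sum} and \eqref{eqn:osc} we have $|v_k| \le C\big(|I| + |I|h_k(I)\big)$. The martingale $|I|h_k(I)$ ends, at $k = 0$, with the value $1_I(\xi_j(x_0))$, whose $L^2$ norm is $|I|^{1/2}$. Doob's inequality thus gives $\|\max_k|v_k|\|_2 \le C|I|^{1/2}$. Applying Lemma~\ref{lem:martingale} with each of $Z^+$ and $Z^-$, after rescaling $u^\pm$, bounds \eqref{eqn:integral} by $C|I|^{1/4}$. The claim follows from \eqref{eqn:haar}.
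\end{proof}

Choose $i \ge 0$ with $2^i \le \theta^{4/5} < 2^{i+1}$. The sequence $A_0,A_1,\dots$ is constant from index $N$ on, so \eqref{eqn:coarse} and the claim give
\[
A_N \le C2^i/\theta + C2^{-i/4} \le C\theta^{-1/5} . \qedhere
\]
\end{proof}

\section{An inequality of Kraft type}
\label{apdx:kraft}

In this appendix we prove Lemma~\ref{lem:kraft}. It is a version, for intervals rather than nodes of a tree, of Kraft's inequality for prefix codes. Sums over scales of logarithms of volume ratios appear in a similar role in the theory of metric embeddings~\cite{FRT}.

\begin{proof}[Proof of Lemma~\ref{lem:kraft}]
Write $\Theta = \{n_1 < \cdots < n_r\}$, and give the pair $n_i < n_{i'}$ the cost $1/(i'-i)$. The total cost of all pairs is
\[
\sum_{l=1}^{r-1} \frac{r-l}{l} \ge r(\log r - 1) .
\]
Let $\ell_k(n) \ge 0$ denote the logarithm in the statement. It suffices to show that, for each $k$, the pairs whose difference has scale $k$ cost at most
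\begin{equation}
\label{eqn:cost}
10 \sum_{n \,:\, k \in \mathcal{K}(n)} \ell_k(n) .
\end{equation}
Indeed, summing over $k$ and averaging over $n \in \Theta$ then gives the lemma.

Partition $\R$ into consecutive half-open intervals of length $2^{k-3}$. The members of a pair of scale $k$ lie in intervals $J$ and $J'$, with $J'$ between $4$ and $8$ places to the right of $J$. Fix such $J,J'$ containing at least one pair of scale $k$. Let $A \subset J$ and $A' \subset J'$ be the sets of points that occur in these pairs, and put $\alpha = |A|$ and $\alpha' = |A'|$.

The $u$th largest member of $A$ and the $v$th smallest member of $A'$ form a pair of cost at most $1/(u+v-1)$. By convexity, the pairs in $A \times A'$ therefore cost at most
\[
\int_0^\alpha \!\! \int_0^{\alpha'} \frac{dv\,du}{u+v} = \alpha \log \frac{\alpha+\alpha'}{\alpha} + \alpha' \log \frac{\alpha+\alpha'}{\alpha'} .
\]
Let $\beta$ and $\beta'$ be the $\nu$-masses of the concentric triples $3J$ and $3J'$. By Gibbs' inequality the last expression is at most
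\[
\alpha \log \frac{\beta+\beta'}{\beta} + \alpha' \log \frac{\beta+\beta'}{\beta'} .
\]
For $n \in A$, the interval $3J$ contains $[n-2^{k-3},n+2^{k-3}]$, while $3J$ and $3J'$ are disjoint and both lie in $[n-2^{k+1},n+2^{k+1}]$. So the first logarithm is at most $\ell_k(n)$ for every $n \in A$. Likewise the second is at most $\ell_k(n)$ for every $n \in A'$.

Thus the pairs in $A \times A'$ cost at most $\sum_{n \in A \cup A'} \ell_k(n)$. Every such $n$ has $k \in \mathcal{K}(n)$ and occurs for at most ten choices of $(J,J')$. This proves \eqref{eqn:cost}.
\end{proof}

\end{document}
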